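\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Cy}{\mathscr{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A short proof of the sharp decay of Yang-Mills-Higgs fields\\ on a punctured disk}
\author{Claude}
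\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Song showed that a two dimensional Yang-Mills-Higgs field of finite energy decays near an isolated singularity at a rate $\de$ determined by its limit holonomy. We give a short proof of their theorem. It rests on one integral inequality for the local energy, which yields the sharp rate without comparison functions and without iterating between the connection and the section. The proof also determines how the constants depend on the holonomy: the energy must be small compared with $\de$, and an example shows that this condition has the right order.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with a bi-invariant metric and Lie algebra $\g$, acting by isometries on a compact Riemannian manifold $M$. Over the punctured disk $\D^*_{r_0}\subset\R^2$ of radius $r_0\le1$ every principal $G$-bundle is trivial. So a connection is a $\g$-valued 1-form $A$, and a section of the associated bundle with fiber $M$ is a map $u:\D^*_{r_0}\to M$. The pair $(A,u)$ is a \emph{Yang-Mills-Higgs (YMH) field} if it solves the Euler-Lagrange equations
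\begin{equation}\label{e:EL}
\n_A^*\n_Au=0,\qquad D_A^*F_A+u^*\n_Au=0
\end{equation}
of the energy
\[
E=E(A,u)=\int_{\D^*_{r_0}}\big(|\n_Au|^2+|F_A|^2\big)\,dx .
\]
Here $u^*X\in\g$ is defined by $\langle u^*X,\xi\rangle=\langle X,\xi u\rangle$ for all $\xi\in\g$.

For trivial $G$ these fields are harmonic maps, and a singularity of finite energy is removable by the theorem of Sacks and Uhlenbeck~\cite{SU}. In general the holonomy $\Hol(A,S_r)$ around the circle $S_r=\{|x|=r\}$ need not tend to the identity. This obstruction was studied by Smith~\cite{Smith} on surfaces and by Sibner and Sibner~\cite{SS} in dimension four. Singular YMH fields arise at the nodes of degenerating surfaces; see Mundet i Riera and Tian~\cite{MT} and Song~\cite{Song}. Their sharp decay rate was found by Chen and Song~\cite{CS}, building on ideas of R{\aa}de~\cite{Rade}. The purpose of this note is to give a simpler proof of that result.

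As in \cite{CS}, we fix a representation $G\to SO(K)$ and an equivariant isometric embedding $M\subset\R^K$. These exist by the theorem of Moore and Schlafly~\cite{MS}. If $\al\in\g$ acts on $\R^K$ with eigenvalues $i\nu_1,\dots,i\nu_K$, put
\begin{equation}\label{e:delta}
\de_\al=\min\{|n+\nu_j| : n\in\mathbb Z,\ 1\le j\le K,\ n+\nu_j\ne0\}\in(0,\tfrac12]\cup\{1\}.
\end{equation}
This number depends only on the conjugacy class $[\exp(-2\pi\al)]$, and its square is the Poincar\'e constant $C(A)$ of \cite[Section 3.2]{CS}. Throughout, $\ep$, $C$ and $C_k$ denote positive constants depending only on $G$, on the embedded manifold $M$ and on the index $k$. In particular they do not depend on $\al$ or $r_0$.

\begin{theorem}\label{t:main}
There are constants $\ep$ and $C_k$ such that every smooth YMH field $(A,u)$ on $\D^*_{r_0}$ with $E\le\ep^2$ has the following properties.
\begin{enumerate}
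\item There is $\al\in\g$ with $\lim_{r\to0}\Hol(A,S_r)=[\exp(-2\pi\al)]$.
\item Put $\ka=(E/\de_\al)^{1/2}$. In a suitable smooth gauge on $\D^*_{r_0}$ we have $A=a\,d\theta$ and, for all $k\ge0$,
\[
\sup_{S_r}r^k|\n_A^k(a-\al)|\le C_k\Big(\frac{E^{1/2}}{r_0}+\ka+\ka^2\Big)r^2,\qquad 0<r<r_0/2 .
\]
\item If $E\le\ep^2\de_\al$, then the bound in {\rm(2)} is at most $C_kr^2/r_0$ and, for all $k\ge1$,
\[
\sup_{S_r}r^k|\n_A^ku|\le C_kE^{1/2}\Big(\frac r{r_0}\Big)^{\de_\al},\qquad 0<r<r_0/2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{CS} with the dependence of the constants made explicit. Since $\de_\al$ is unchanged when $r_0$ decreases, it applies to every YMH field of finite energy on a small enough disk.

The statement in \cite{CS} has $C_kr^2$ in (2), asserts (3) under the hypothesis $E\le\ep^2$, and mentions no dependence on $r_0$ or on the holonomy. Read literally, that statement is false. Section~\ref{s:examples} shows that the factor $1/r_0$ in (2) is needed, and that the energy threshold in (3) must be $O(\de_\al)$. The proof in \cite{CS} also uses a threshold depending on the holonomy: Step 3 of its Theorem 4.2 requires $CE<\de_\al^2$. Our hypothesis is weaker when $\de_\al$ is small.
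\end{remark}

The proof in \cite{CS} differentiates the equation to obtain a second order differential inequality for the square root of the angular energy. A first comparison function gives a non-sharp rate. This rate is used to improve the decay of the curvature, and the argument is then run again with a second comparison function.

Our proof makes a single pass. We work on a half cylinder, where $m(t)$ denotes essentially the square root of the energy in the unit band around $t$. One integration of the second equation in \eqref{e:EL} shows, without any decay of $u$, that $A$ approaches its limit faster than $e^{-t}$. Solving the first equation by Fourier series then gives
\[
m(t)\le CBe^{-\de_\al(t-\tau)}+C\int_\tau^\infty e^{-\de_\al|t-s|}m(s)^2\,ds ,
\]
where $B$ measures the energy near $\tau$. The key observation is that $\int m^2$ is controlled by the energy. So integrating this inequality bounds $\int m$, which is statement (2). It also shows that the right side is a contraction for the sharp weight $e^{\de_\al t}$, which is statement (3).

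Several ingredients are borrowed. The temporal gauge and the spectral gap of $\p_\theta+\al$ come from \cite{Song,CS}. The comparison of radial and angular energy by a Pohozaev identity goes back to \cite{SU} and is also used in \cite{CS}. Integrating decaying modes forward and growing modes backward is the classical Lyapunov-Perron method; for Fourier expansions on harmonic map necks see Yin~\cite{Yin}. No result of \cite{CS} is used.

Section 2 contains the equations and the standard local estimate. Section 3 treats the connection, Section 4 proves Theorem~\ref{t:main}, and Section 5 gives the two examples.

\section{Preliminaries}

\subsection{Equations on the cylinder}
Write $r=\frac12r_0e^{-t}$, so that $t>-\log2$ and the region $r\le r_0/2$ becomes $t\ge0$. From now on norms refer to the metric $dt^2+d\theta^2$. We write $\n=d+A$ for the covariant derivative of functions with values in $\R^K$ or $\g$, and set
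\[
v=(v_1,v_2)=(\n_tu,\n_\theta u),\qquad F_A=\varphi\,dt\wedge d\theta,\qquad f=r^{-2}\varphi .
\]
Then $E=\iint(|v|^2+r^{-2}|\varphi|^2)\,dt\,d\theta$. The equations \eqref{e:EL}, together with $[\n_t,\n_\theta]=\varphi$, read
\begin{align}
\n_tv_1+\n_\theta v_2&=\Ga(u)(v,v), & \n_tv_2-\n_\theta v_1&=\varphi u,\label{e:v}\\
\n_tf&=u^*v_2, & \n_\theta f&=-u^*v_1.\label{e:f}
\end{align}
Here $\Ga$ is the second fundamental form of $M$, and $\Ga(u)(v,v)=\sum_i\Ga(u)(v_i,v_i)$ is normal to $M$.

Let $\Cy_t=\{t\}\times\Sph^1$, $P_t=[t-\frac12,t+\frac12]\times\Sph^1$ and $\Psi=(v_1,v_2,\varphi)$. For $t\ge0$ define
\[
\si(t)=E^{1/2}e^{-3t/2},\qquad m(t)=\norm{\Psi}_{L^2(P_t)}+\si(t).
\]
The term $\si$ will absorb all errors caused by the curvature. Since $r\le1$, we have $\iint|\Psi|^2\le E$, and therefore
\begin{equation}\label{e:m}
m\le2E^{1/2},\qquad \int_0^\infty m^2\,dt\le3E,\qquad \lim_{t\to\infty}m(t)=0 .
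\end{equation}

\subsection{Epsilon regularity}
We use the Heinz mean value inequality in the following form \cite[Theorem 2.1]{W}. For each $c>0$ there are $\hbar,c'>0$ such that, if a smooth function $w\ge0$ on a planar disk of radius $\frac14$ satisfies $\Delta w\ge-c(w+w^2)$ and $\int w\le\hbar$, then $w\le c'\int w$ at the center.

\begin{lemma}\label{l:reg}
If $\ep$ is small and $E\le\ep^2$, then $\sup_{\Cy_t}|\n^k\Psi|\le C_km(t)$ for all $k\ge0$ and $t\ge0$.
\end{lemma}

\begin{proof}
The argument is standard. By \eqref{e:f},
\[
\n_t\varphi=-2\varphi+r^2u^*v_2,\qquad \n_\theta\varphi=-r^2u^*v_1 .
\]
Differentiating these equations and \eqref{e:v} once, we get
\[
|(\n_t^2+\n_\theta^2)\Psi|\le C(1+|\Psi|)|\n\Psi|+C(|\Psi|+|\Psi|^3).
\]
So $w=|\Psi|^2$ satisfies $\Delta w\ge-C(w+w^2)$. The mean value inequality gives $|\Psi|\le Cm(t)\le C$ on any square of side $\frac12$ centered on $\Cy_t$.

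On such a square choose the gauge in which $A_t=0$ everywhere and $A_\theta=0$ on $\Cy_t$. Then $A_\theta$ is the integral of $\varphi$ in the $t$-direction, and $du=v-Au$. Hence $A$ and $u$ are at least as regular as $\Psi$ on each concentric square. The first order equations above take the form
\[
(\operatorname{div}v,\ \operatorname{curl}v,\ d\varphi)=\mathcal B\,\Psi,
\]
where the matrix $\mathcal B$ is a smooth function of $(r,u,A,\Psi)$. Interior $L^p$ estimates for the Cauchy-Riemann operator give $\norm{\Psi}_{C^{0,1/2}}\le Cm(t)$ on a smaller square. Schauder estimates then give $\norm{\Psi}_{C^{k,1/2}}\le C_km(t)$ on successively smaller squares.
\end{proof}

We assume $E\le\ep^2$ with this $\ep\le1$ until the end of Section 4.

\section{Holonomy and temporal gauge}

The connection is controlled by the quantity
\[
\Lambda(t)=\frac{E^{1/2}}{r_0}+\int_0^tm(s)\,ds .
\]
Since $0\le\Lambda'\le2E^{1/2}\le2\Lambda$, we have
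\begin{equation}\label{e:Lambda}
\int_t^\infty r^2\Lambda\,ds\le Cr^2\Lambda(t),\qquad r^2\Lambda(t)\le C(1+t)e^{-2t}E^{1/2}\le C\si(t).
\end{equation}

\begin{lemma}\label{l:gauge}
There are $\al\in\g$ with $|\al|\le C$ and a smooth gauge on $\D^*_{r_0}$ in which $A=a\,d\theta$ and
\begin{equation}\label{e:gauge}
\sup_{\Cy_t}\big(|\p^k(a-\al)|+|\n^k(a-\al)|\big)\le C_kr^2\Lambda(t)\le C_k\si(t)
\end{equation}
for all $k\ge0$ and $t\ge0$. Here $\p^k$ is any partial derivative of order $k$ in $(t,\theta)$.
\end{lemma}

\begin{proof}
As $\iint r^2|f|^2\le E$, we have $|f|\le CE^{1/2}/r_0$ at some point of $[0,1]\times\Sph^1$. By \eqref{e:f} and Lemma~\ref{l:reg}, $|\n^kf|\le C_km\le C_k\Lambda$ for $k\ge1$. Integrating $|d|f||\le|\n f|\le Cm$ gives $|f|\le C\Lambda$. Hence
\begin{equation}\label{e:phi}
|\n^k\varphi|\le C_kr^2\Lambda\qquad(k\ge0).
\end{equation}

Parallel transport in the $t$-direction gives a gauge with $A=a\,d\theta$, and then $\p_ta=\varphi$. Since $\p_\theta=\n_\theta-[a,\cdot\,]$, the derivative $\p_t\p_\theta^ka$ is a linear combination of the $\n_\theta^j\varphi$, $j\le k$, with coefficients polynomial in the $\p_\theta^ia$, $i<k$. By \eqref{e:Lambda}, \eqref{e:phi} and induction on $k$, each $\p_\theta^ka$ is bounded and converges uniformly as $t\to\infty$. So $a(t,\cdot)$ has a smooth limit $a_\infty$.

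Solve $g'=-a_\infty g$ with $g(0)=1$, and write $g(2\pi)=\exp(-2\pi\al)$ with $2\pi|\al|\le\operatorname{diam}G$. The gauge transformation $g(\theta)\exp(\theta\al)$ is $2\pi$-periodic and turns $a_\infty$ into $\al$. In the new gauge the same induction, integrated from $t=\infty$, gives $|\p_\theta^k(a-\al)|\le C_kr^2\Lambda$ with uniform constants. Derivatives involving $t$ have the form $\p_\theta^j\n_t^i\varphi$ and obey the same bound by \eqref{e:phi}. In particular all derivatives of $a$ are uniformly bounded, so the bound passes to covariant derivatives.
\end{proof}

\section{Decay estimates}

\subsection{An integral inequality}
We work in the gauge of Lemma~\ref{l:gauge} and write $\de=\de_\al$. The norm of $L^2(\Sph^1)$ is denoted by $\norm\cdot$.

\begin{proposition}\label{p:key}
Let $\tau\ge0$ and $B=m(\tau)+m(\tau+1)$. Then for all $t\ge\tau$,
\begin{equation}\label{e:key}
m(t)\le CN(t),\qquad\text{where}\quad N(t)=Be^{-\de(t-\tau)}+\int_\tau^\infty e^{-\de|t-s|}m(s)^2\,ds .
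\end{equation}
\end{proposition}

\begin{proof}
Since $\de\le1$ and $\si(\tau)\le B$, for $s,t\ge\tau$ we have
\begin{equation}\label{e:N}
N(s)\le e^{|t-s|}N(t),\qquad \si(t)\le N(t),\qquad \int_\tau^\infty e^{-\de|t-s|}\si(s)\,ds\le2N(t).
\end{equation}
The last inequality uses $e^{-\de|t-s|}\le e^{-\de(t-\tau)}e^{s-\tau}$.

Let $L=\p_\theta+\al$, a skew-adjoint operator independent of $t$. By \eqref{e:gauge} we have $|Lu-v_2|\le C\si$, so $|u_t|+|Lu|\le Cm$ by Lemma~\ref{l:reg}. For the same reasons the first equation of \eqref{e:v} becomes
\begin{equation}\label{e:reduced}
u_{tt}+L^2u=h,\qquad h=\Ga(u)(v,v)+R,\qquad |R|=|L^2u-\n_\theta^2u|\le C\si .
\end{equation}
In particular $|h|\le C(m^2+\si)$.

\smallskip
\noindent\emph{Step 1: the angular derivative.}
The products of $e^{in\theta}$ with the eigenvectors of $\al$ give an orthonormal basis of $L^2(\Sph^1,\mathbb C^K)$, on which $L$ has the eigenvalues $i(n+\nu_j)$. Fix a basis element with $\ld=|n+\nu_j|\ne0$, so that $\ld\ge\de$. Let $y(t)$ and $\hat h(t)$ be the corresponding coefficients of $u$ and $h$. Then $y''-\ld^2y=\hat h$, that is,
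\[
\big(e^{\pm\ld t}(y'\mp\ld y)\big)'=e^{\pm\ld t}\hat h .
\]
Integrate the equation with upper signs over $[\tau,t]$ and the one with lower signs over $[t,\infty)$. Since $y$ and $y'$ are bounded, this gives
\[
2\ld y(t)=e^{-\ld(t-\tau)}\big(\ld y(\tau)-y'(\tau)\big)-\int_\tau^\infty e^{-\ld|t-s|}\hat h(s)\,ds .
\]
Now $\norm{Lu}^2$ is the sum of $\ld^2|y|^2$ over these basis elements. So Minkowski's inequality and \eqref{e:N} yield
\begin{equation}\label{e:angular}
2\norm{Lu(t)}\le e^{-\de(t-\tau)}\big(\norm{Lu(\tau)}+\norm{u_t(\tau)}\big)+\int_\tau^\infty e^{-\de|t-s|}\norm{h(s)}\,ds\le CN(t).
\end{equation}

\noindent\emph{Step 2: the radial derivative.}
As $u_t$ is tangent to $M$, equation \eqref{e:reduced} gives the Pohozaev identity
\[
\frac d{dt}\big(\norm{u_t}^2-\norm{Lu}^2\big)=2\langle u_t,h\rangle=2\langle u_t,R\rangle .
\]
Both norms tend to zero at infinity by \eqref{e:m}. Hence
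\[
\norm{u_t(t)}^2\le\norm{Lu(t)}^2+CH(t)^2,\qquad\text{where}\quad H(t)^2=\int_t^\infty\si(s)\norm{u_t(s)}\,ds .
\]
The function $H\ge0$ is nonincreasing. By \eqref{e:angular} and \eqref{e:N}, we thus have $\norm{u_t(s)}\le Ce^{s-t}N(t)+CH(t)$ for $s\ge t$. Inserting this in the definition of $H$, we find
\[
H^2\le C\si(N+H)\le CN(N+H).
\]
So $H\le CN$, and $\norm{u_t}\le CN$.

\smallskip
The two steps and $|\varphi|=|\p_ta|\le C\si$ show that $\norm{\Psi(s)}\le CN(s)$ for all $s\ge\tau$. For $t\ge\tau+\frac12$ this gives \eqref{e:key}, by \eqref{e:N}. For $\tau\le t\le\tau+\frac12$ we have $P_t\subset P_\tau\cup P_{\tau+1}$, so $m(t)\le B\le CN(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
The metric of the disk is $r^2(dt^2+d\theta^2)$, whose Christoffel symbols in the coordinates $(t,\theta)$ are constant. So for $k\ge1$, $r^k$ times a $k$-th derivative on the disk is bounded by the derivatives of orders $1,\dots,k$ on the cylinder. It therefore suffices to work on the cylinder.

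\smallskip
(1) Parallel transport around $\Cy_t$ solves $g'=-a(t,\cdot)g$, and $a(t,\cdot)\to\al$ uniformly by \eqref{e:gauge}. So the holonomy converges to $[\exp(-2\pi\al)]$.

\smallskip
(2) By \eqref{e:m} we can choose $\tau\in[0,1/\de]$ with
\[
B^2=\big(m(\tau)+m(\tau+1)\big)^2\le12\,\de E .
\]
On $[0,\tau]$ use the Cauchy-Schwarz inequality, and on $[\tau,\infty)$ integrate \eqref{e:key}. This gives
\begin{equation}\label{e:L1}
\int_0^\infty m\,dt\le(3E\tau)^{1/2}+\frac C\de\Big(B+2\int_0^\infty m^2\,dt\Big)\le C(\ka+\ka^2).
\end{equation}
Thus $\Lambda\le E^{1/2}/r_0+C(\ka+\ka^2)$, and (2) follows from \eqref{e:gauge}.

\smallskip
(3) Now $\ka\le\ep$, so the bound in (2) is at most $C_kr^2/r_0$. For $T>0$ and $t\ge\tau$ consider the bounded weight $\omega(t)=e^{\de\min(t-\tau,\,T)}$. It satisfies
\[
\omega(t)e^{-\de(t-\tau)}\le1,\qquad \omega(t)e^{-\de|t-s|}\le\omega(s).
\]
Multiply \eqref{e:key} by $\omega(t)$ and use \eqref{e:L1}. The finite number $X=\sup_{t\ge\tau}\omega(t)m(t)$ then satisfies
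\[
X\le CB+CX\int_\tau^\infty m\,ds\le CB+C\ep X .
\]
Fix $\ep$ so that $C\ep\le\frac12$ here, and let $T\to\infty$. We obtain $m(t)\le2CBe^{-\de(t-\tau)}$ for $t\ge\tau$. Since $\de\tau\le1$ and $m\le2E^{1/2}$ everywhere, it follows that
\begin{equation}\label{e:decay}
m(t)\le CE^{1/2}e^{-\de t}\qquad\text{for all }t\ge0 .
\end{equation}
Lemma~\ref{l:reg} turns this into (3) for the derivatives taken in $\R^K$. Derivatives formed with the Levi-Civita connection of $M$ differ from these by products of lower order derivatives with bounded coefficients, so they obey the same estimate.\qed

\begin{remark}
Two companion results of \cite{CS} follow as well.
\begin{enumerate}
\item By \eqref{e:f} and \eqref{e:decay}, $f$ converges to a map $\al_1:\Sph^1\to\g$ with $\p_\theta\al_1+[\al,\al_1]=0$, and $|f-\al_1|\le C\de^{-1}E^{1/2}e^{-\de t}$. This is the refined curvature estimate of \cite[Theorem 5.3]{CS}.
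\item If $A=\al\,d\theta$ is flat and only $\n_A^*\n_Au=0$ is assumed, the same proof applies with \eqref{e:f} replaced by $\varphi=0$. So statement (3) holds for twisted harmonic maps.
\end{enumerate}
\end{remark}

\section{Two examples}\label{s:examples}

This section is not needed for the proof. It shows that the dependence on $r_0$ and $\de_\al$ in Theorem~\ref{t:main} cannot be removed. Let $G=U(1)$, with $\g=\R$, rotate $M=\Sph^2\subset\R^3$ about the vertical axis.

\subsection{The radius}
Let $u$ be the north pole and $A=cr^2d\theta$ with $c>0$. The curvature is constant, so this is a YMH field, and $E=4\pi c^2r_0^2$. In any gauge with $A=a\,d\theta$ we have $\p_ra=2cr$. If $a\to\al$, then
\[
a-\al=\frac{E^{1/2}}{2\sqrt\pi\,r_0}\,r^2 .
\]
Letting $r_0\to0$ with $E$ fixed shows that the factor $1/r_0$ in (2) is necessary.

\subsection{The energy threshold}
When $\de_\al$ is small, $u$ can travel from pole to pole with energy $O(\de_\al)$, and it can do so arbitrarily close to the puncture. Slow necks of this kind occur in \cite{MT,Song}.

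\begin{proposition}
Let $0<\de\le\frac16$ and $T\ge\de^{-1}\log(12/\de)$. There is a smooth YMH field on $\D_1^*$ with $\al=\de_\al=\de$ and $E\le256\,\de$, such that $r|\n_Au|\ge\de/2$ at $r=e^{-T}$.
\end{proposition}

Letting $T\to\infty$, we see that the estimate in (3) fails for these fields, even if $C_1$ may depend on $\de$. Their energy is as small as we please when $\de$ is small. So the hypothesis $E\le\ep^2\de_\al$ is optimal up to the value of $\ep$.

\begin{proof}
Put $t=-\log r$, $A=a(t)\,d\theta$ and $u=(\sin\vartheta(t),0,\cos\vartheta(t))$. Then \eqref{e:v} and \eqref{e:f} reduce to
\begin{equation}\label{e:ode}
\vartheta''=a^2\sin\vartheta\cos\vartheta,\qquad a'=e^{-2t}f,\qquad f'=a\sin^2\vartheta .
\end{equation}
Substitute $\sin\vartheta=\sech\xi$, $\cos\vartheta=\tanh\xi$ and $p=\xi'$. Then $\vartheta'=-p\sin\vartheta$, and the first equation becomes $p'=(p^2-a^2)\tanh\xi$.

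Let $\mathcal K$ be the set of pairs $(p,a)$ of continuous functions on $[0,\infty)$ with $|p-\de|,|a-\de|\le\frac\de2e^{-t}$. For $(p,a)\in\mathcal K$ define
\begin{align*}
\xi(t)&=\int_T^tp\,ds, & f(t)&=\int_0^ta\sech^2\xi\,ds,\\
\tilde p(t)&=\de-\int_t^\infty(p^2-a^2)\tanh\xi\,ds, & \tilde a(t)&=\de-\int_t^\infty e^{-2s}f\,ds .
\end{align*}
As $p,a\in[\de/2,3\de/2]$, we have $\sech^2\xi\le4e^{-\de|t-T|}$ and $0\le f\le6e^{\de(t-T)}$. Therefore
\[
|\tilde p-\de|\le3\de^2e^{-t}\le\tfrac\de2e^{-t},\qquad |\tilde a-\de|\le6e^{-\de T}e^{-t}\le\tfrac\de2e^{-t}.
\]
So $(p,a)\mapsto(\tilde p,\tilde a)$ maps the closed convex set $\mathcal K$ into itself. It is continuous in the uniform norm by dominated convergence. Its image is relatively compact, because $\tilde p$ and $\tilde a$ are uniformly Lipschitz and tend to $\de$ uniformly at infinity. Schauder's fixed point theorem gives a smooth solution of \eqref{e:ode} with $a\to\de$. Its energy is
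\[
E=2\pi\int_0^\infty\big((p^2+a^2)\sech^2\xi+e^{-2t}f^2\big)\,dt\le2\pi\big(36\de+36e^{-2\de T}\big)\le256\,\de .
\]
Finally $\xi(T)=0$, so at $t=T$ we have $r|\n_Au|\ge|\vartheta'(T)|=p(T)\ge\de/2$.
\end{proof}

\end{document}
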